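\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem 2}
\newtheorem*{thmB}{Theorem 3}

\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Inndiag}{{\rm Inndiag}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\POm}{{\rm P}\Omega}

\begin{document}

\title{On derangements in two-orbit groups with an orbit of prime power length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite permutation group with two orbits, of lengths $m$ and $n$. Anzanello and Eberhard asked for which $(m,n)$ such a group must contain a derangement. We answer this for $m=3$: a derangement is forced if and only if some odd prime power exactly dividing $n$ is not congruent to $1$ modulo $3$. More generally, we give the answer when $m$ is a prime $p$ and $\gcd(n,p-1)\le 2$, apart from the pairs $(11,12j^5)$, and when $m=p^a$ and $n$ is prime to $(p-1)(p^2-1)\cdots(p^a-1)$. We then show by examples that restrictions of this kind are needed, and that the remaining pairs, which we leave open, involve Kronecker equivalence with cyclic extensions.

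The Appendix contains an application to polynomials with a root in almost every completion of a number field.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group acting on a finite set. A \emph{derangement} is an element of $G$ without fixed points. By a theorem of Jordan, derangements exist if the action is transitive and there is more than one point. With two orbits this can fail, and Anzanello and Eberhard \cite[Question 4]{AE} raised the following problem.

\par\bigskip\noindent P{\small ROBLEM}: \emph{Determine the pairs $(m,n)$ such that every permutation group with exactly two orbits, of lengths $m$ and $n$, contains a derangement.}

\par\bigskip\noindent We call the other pairs \emph{covering pairs}. Thus $(m,n)$ is a covering pair when some finite group is the union of the conjugates of a subgroup of index $m$ and of a subgroup of index $n$. For instance $\AGL_1(q)$ shows that $(q-1,q)$ is a covering pair.

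In his work on Kronecker classes, Saxl \cite{Sa} proved that a finite group is not covered by the conjugates of two proper subgroups which are related by an automorphism. Ellis and Harper \cite{EH} conjectured that $(n,n)$ is never a covering pair for $n>1$, and proved the corresponding statement for several classes of groups. Further cases are due to Lee, Popiel and Verret \cite{LPV}. Using the classification by Bubboloni, Spiga and Weigel \cite{BSW} of the normal $2$-coverings of simple groups, Anzanello and Eberhard \cite[Corollary 2]{AE} recently proved the conjecture in the following stronger form.

\begin{thm}\label{tAE}
If $m+n>2$ and $\gcd(m,n-1)=\gcd(m-1,n)=1$, then $(m,n)$ is not a covering pair.
\end{thm}

This settles the case $m=2$, where the covering pairs are those with $n$ odd. It does not settle the case $m=3$: as stated in \cite{AE}, the pair $(3,55)$ is not covering although $3$ divides $54$. We know of no earlier answer for any fixed $m\ge3$.

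It turns out that the relevant congruences concern the prime power factors of $n$ one at a time. For a prime $r$, let $n_r$ be the largest power of $r$ dividing $n$, and set
\[
\E_m=\{\,n\ge1 \mid n_r\equiv1 \pmod m \hbox{ for every prime } r\,\}.
\]
This set is closed under products, and under quotients when they are integers. Our first result is the following.

\begin{thm}\label{tA}
Let $m=p^a>1$ be a prime power and let $n$ be prime to $(p-1)(p^2-1)\cdots(p^a-1)$. Then $(m,n)$ is a covering pair if and only if $n\in\E_m$.
\end{thm}

For an odd prime $m$ we can also treat even values of $n$. This is the harder case, and an extra family coming from $A_5$ appears.

\begin{thm}\label{tB}
Let $p$ be an odd prime and suppose that $\gcd(n,p-1)\le2$. If $p=11$, suppose also that $n$ is not of the form $12j^5$. Then $(p,n)$ is a covering pair if and only if one of the following holds:
\begin{enumerate}
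\item $n=k$ or $n=2k$, with $k\in\E_p$;
\item $p=5$ and $n=6k$, where $k\in\E_5$ is a square.
\end{enumerate}
\end{thm}

For $p=3$ the hypotheses are empty, and so we get a complete answer.

\begin{cor}\label{c3}
The pair $(3,n)$ is a covering pair if and only if $3$ does not divide $n$ and every odd prime $r\equiv2\pmod 3$ divides $n$ to an even power.
\end{cor}

We do not solve the Problem for all pairs. In particular we do not decide the pairs $(11,12j^5)$, among which $(11,12)$ is a covering pair because of $M_{11}$. Our proofs depend on the classification of the finite simple groups.

The paper is organized as follows. In Section \ref{s2} we prove a Sylow theorem for cosets whose elements have a unique fixed point, and we construct the covering pairs of our theorems. Section \ref{s3} contains the proof of Theorem \ref{tA}. In Section \ref{s4} we study cosets acting on two orbits and deduce Theorem \ref{tB}. Section \ref{s5} discusses the coprimality hypotheses, and the Appendix translates Corollary \ref{c3} into a statement on polynomials.

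\section{Algebraic preliminaries}\label{s2}

All groups and sets are finite, except for the algebraic groups in Lemma \ref{lpow}. Actions need not be faithful.

\subsection{Exceptional cosets and Sylow subgroups}

We begin with a standard form of the orbit counting lemma.

\begin{lem}\label{lav}
Let $G$ act on $\Delta$, and let $g\in G$ normalize a subgroup $N$. The average number of fixed points of the elements of $gN$ is the number of $N$-orbits stabilized by $g$.
\end{lem}

\begin{proof}
A point $\omega$ is fixed by $|N_\omega|$ elements of $gN$ if $g$ stabilizes $N\omega$, and by none otherwise.
\end{proof}

Suppose that $N$ is transitive. As in \cite{GMS}, we call $gN$ \emph{exceptional} on $\Delta$ if each of its elements has exactly one fixed point. By Lemma \ref{lav}, it is enough that each has at least one, or that each has at most one. If $gN$ is exceptional and $j$ is prime to its order, then $g^jN$ is exceptional, because the elements of the two cosets generate the same cyclic subgroups.

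An exceptional coset of $p$-power order contains a $p$-element, and so $|\Delta|\equiv1\pmod p$. This observation is used in \cite{EH} and \cite{AE}; see also \cite{BCGR}. The next proposition allows us to apply it to each prime divisor of $|\Delta|$ separately.

\begin{pro}\label{pSyl}
Let $N$ be a normal subgroup of $G$ that is transitive on $\Delta$. Suppose that $G/N$ has a normal Sylow $p$-subgroup, containing an exceptional coset. Then for every prime $r$ and every $\omega\in\Delta$ there is a Sylow $r$-subgroup $R$ of $N$ such that
\[
|R\omega|=|\Delta|_r \qquad\hbox{and}\qquad G=N\,N_G(R)_\omega .
\]
\end{pro}

\begin{proof}
Consider the $r$-subgroups $R$ of $N$ that contain a Sylow $r$-subgroup of $N_\omega$ and satisfy $G=N\,N_G(R)_\omega$. A Sylow $r$-subgroup of $N_\omega$ is one of them, by the Frattini argument in $G_\omega$. Take $R$ of maximal order. It suffices to prove that $R$ is a Sylow subgroup of $N$.

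Set $L=N_G(R)$ and $L_0=L\cap N$. Then $L=L_0L_\omega$, so $O=L_0\omega$ is stable under $L$. Let $S$ be a Sylow $r$-subgroup of $L_0$; it contains $R$. By the Frattini argument $Y=N_L(S)$ maps onto $G/N$. Let $P$ be a Sylow $p$-subgroup of $Y$. It contains an element $g$ of the given exceptional coset. The elements of $gL_0$ have at most one fixed point in $O$, hence exactly one. Therefore $|O|\equiv1\pmod p$, and $P$ has a unique fixed point in $O$.

This point is fixed by $N_Y(P)$. By the Frattini argument again, $N_Y(P)$ maps onto $G/N$. After conjugating $S$ by an element of $L_0$ we may assume that the point is $\omega$, and then $G=N\,N_G(S)_\omega$. Maximality gives $S=R$. Thus $R$ is a Sylow subgroup of its normalizer in $N$, and hence of $N$.
\end{proof}

We need the following result of Gillibert and Ranieri \cite[Proposition 7]{GR}: if a $p$-group has an automorphism of order dividing $p-1$, then it is generated by elements that the automorphism sends to powers of themselves.

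\begin{lem}\label{leig}
Suppose that $G/N$ is the subgroup of order $pe$ of $\AGL_1(p)$. There are a $p$-element $x\notin N$ and an element $w$ such that $G=N\langle x,w\rangle$ and $wxw^{-1}=x^t$, where $t$ has multiplicative order $e$ both modulo $p$ and modulo the order of $x$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$. Since $G=N\,N_G(P)$, there is a $p'$-element $w\in N_G(P)$ whose image in $G/N$ has order $e$. Now $w^e$ acts trivially on $P/(P\cap N)$. By coprime action, $Q=C_P(w^e)$ is not contained in $N$. On $Q$ the element $w$ induces an automorphism of order dividing $e$, and $e$ divides $p-1$. One of the generators of $Q$ provided by the result above lies outside $N$, and we take it as $x$.
\end{proof}

\begin{cor}\label{cdeg}
Let $N$ be a normal subgroup of $G$ that is transitive on $\Delta$, and let $gN$ be an exceptional coset of $p$-power order. Then $|\Delta|\in\E_p$. If moreover $gN$ has order $p$ and $G/N$ is the subgroup of order $pe$ of $\AGL_1(p)$, then $|\Delta|$ is an $e$-th power.
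\end{cor}

\begin{proof}
Apply Proposition \ref{pSyl} to $N\langle g\rangle$. Some $p$-element of $gN$ fixes $\omega$ and normalizes $R$. It has exactly one fixed point in $R\omega$, so $|\Delta|_r\equiv1\pmod p$.

For the second assertion let $r\ne p$, apply Proposition \ref{pSyl} to $G$, and choose $x,w\in N_G(R)_\omega$ by Lemma \ref{leig}. There is a series
\[
R_\omega=R_0\lhd R_1\lhd\cdots\lhd R_s=R,
\]
normalized by $x$ and $w$, with elementary abelian factors. If $x$ fixed a non-trivial element $vR_i$ of $R_{i+1}/R_i$, it would stabilize the set $vR_i\omega$. This set has $r$-power size and does not contain $\omega$, so $x$ would have a second fixed point. Hence $1$ is not an eigenvalue of $x$ on $R_{i+1}/R_i$. The multiset of eigenvalues is stable under $\lambda\mapsto\lambda^t$, whose orbits on it have length $e$. So $e$ divides the dimension of each factor.
\end{proof}

\subsection{Construction of covering pairs}

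\begin{lem}\label{lcon}
Let $H$ be a transitive group of degree $m$, let $K$ be a subgroup of index $n_0$, and let $V$ be a finite $K$-module. Suppose that every derangement of $H$ has a conjugate in $K$ fixing no non-zero element of $V$. Then $(m,n_0|V|)$ is a covering pair.
\end{lem}

\begin{proof}
The group $G={\rm Ind}_K^H(V)\rtimes H$ acts on $m$ points through $H$. It also acts transitively on the disjoint union of the $n_0$ copies of $V$, with the induced module acting by translations. An element lying above a derangement of $H$ stabilizes a copy of $V$ on which it acts as $v\mapsto\gamma v+b$, with $\gamma-1$ bijective. It has a fixed point there.
\end{proof}

\begin{cor}\label{ccon}
The conditions in Theorems \ref{tA} and \ref{tB} are sufficient.
\end{cor}

\begin{proof}
Let $k\in\E_m$ and $V=\prod_{r\mid k}\F_{k_r}$. Let the cyclic group $C_m$ act on each factor through an element of multiplicative order $m$. With $H=K=C_m$ we obtain the pair $(m,k)$. If $m=p$ is an odd prime, $H$ is dihedral of order $2p$ and $K=C_p$, we obtain $(p,2k)$.

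Now let $H=A_5$, whose derangements are the $5$-cycles, and let $K$ be dihedral of order $10$. Over $\F_r$ there is a $K$-module on which the $5$-cycles fix no non-zero vector, of dimension $2$ if $r\equiv\pm1\pmod5$ and of dimension $4$ if $r\equiv\pm2\pmod 5$. Every square $k\in\E_5$ is the order of a direct sum of such modules. This gives $(5,6k)$.
\end{proof}

\section{Groups of prime power degree and proof of Theorem 2}\label{s3}

By a theorem of Guralnick \cite{Gu}, a non-abelian simple group $T$ with a transitive action of degree $p^j>1$ is one of the following:
\begin{itemize}
\item $A_{p^j}$ in its natural action;
\item $\PSL_d(q)$ on points or hyperplanes, with $p^j=(q^d-1)/(q-1)$;
\item $\PSL_2(11)$ or $M_{11}$ of degree $11$, $M_{23}$ of degree $23$, or $\PSU_4(2)$ of degree $27$.
\end{itemize}
We also use Jordan's theorems that a primitive group contains the alternating group if it contains a $3$-cycle, or if it has degree at least $9$ and contains a double transposition. For these and for the O'Nan--Scott theorem we refer to \cite{DM}. Facts on individual simple groups come from \cite{At}.

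\begin{lem}\label{lpi}
Let $\pi$ be the set of primes dividing $|\GL_a(p)|$. A transitive group of degree $p^a$ has no proper subgroup whose index is a $\pi'$-number.
\end{lem}

\begin{proof}
The property of having no proper subgroup of $\pi'$-index is preserved by extensions. So it is enough to check it for the composition factors. The kernel of the action on a block system is a subdirect product of normal subgroups of the groups induced on the blocks. By induction we may therefore assume that the group is primitive, of degree $p^i$ with $i\le a$.

An affine group of this degree is a $\pi$-group. Otherwise the group lies between $T^l$ and $\Aut(T)\wr S_l$, where $T$ is in the list above and $i=jl$. The prime $2$ and all primes up to $a$ belong to $\pi$. So do the primes dividing $|\Out(T)|$. Indeed, only $T=\PSL_d(q)$ with $q=\ell^f$, $\ell$ prime, needs checking, and there these primes divide $2df$. If $\ell^{df}-1$ has a primitive prime divisor, it is $p$, and so $df$ divides $p-1$. If it has none, then by Zsigmondy's theorem $df=2$ or $(d,q,p)=(2,8,3)$.

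It remains to consider a subgroup $K\le T$ of $\pi'$-index. Its index is prime to $2p(p^j-1)$; in particular $K$ is transitive.

If $T=\PSL_d(q)$, then $\ell$ divides $p^j-1$, so $K$ contains a Sylow $\ell$-subgroup. A proper subgroup with this property lies in a parabolic subgroup and is intransitive. Hence $K=T$.

If $T$ is alternating of degree at least $9$, then $K$ is $2$-transitive and contains a Sylow $2$-subgroup. So $K=T$ by Jordan's theorem.

For $A_5$, $A_7$, $A_8$, $\PSL_2(11)$, $M_{11}$ and $\PSU_4(2)$, the index divides respectively $3,5,5,3,9$ and $5$, and must be $1$. Finally, the proper transitive subgroups of $M_{23}$ lie in $23{:}11$ and have even index.
\end{proof}

The next lemma is a special case of the Erd\H{o}s--Ko--Rado property for groups of prime power degree \cite{HKMM}.

\begin{lem}\label{lekr}
Let $P$ be a $p$-group acting transitively on $m$ points. A subgroup $Q$ containing no derangement has index divisible by $m$.
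\end{lem}

\begin{proof}
We may assume that $P$ is faithful and $m>1$. A central subgroup $Z$ of order $p$ is semiregular, so $Q\cap Z=1$. Apply induction to $QZ/Z$ acting on the $m/p$ orbits of $Z$.
\end{proof}

\begin{thmA}
Let $m=p^a>1$ be a prime power and let $n$ be prime to $(p-1)(p^2-1)\cdots(p^a-1)$. Then $(m,n)$ is a covering pair if and only if $n\in\E_m$.
\end{thmA}

\begin{proof}
By Corollary \ref{ccon} we need only prove necessity. Let $G$ have orbits $A$ and $B$, of lengths $m$ and $n$, and no derangement. By Theorem \ref{tAE}, $p$ does not divide $n$.

Let $N$ be the kernel of the action on $A$. The number of $N$-orbits on $B$ divides $n$ and is the index of a subgroup of $G/N$. By Lemma \ref{lpi}, $N$ is transitive on $B$. Hence $gN$ is exceptional on $B$ whenever $g$ is a derangement on $A$. Replacing $G/N$ by a Sylow $p$-subgroup, which is still transitive on $A$, we may assume that it is a $p$-group.

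Fix a prime $r$ and take $R$ and $\omega\in B$ as in Proposition \ref{pSyl}. A Sylow $p$-subgroup $P$ of $N_G(R)_\omega$ is transitive on $A$ and acts on $R\omega\setminus\{\omega\}$. The stabilizer of a point of this set fixes two points of $B$, so it contains no derangement on $A$. By Lemma \ref{lekr}, all orbits of $P$ on $R\omega\setminus\{\omega\}$ have length divisible by $m$. Thus $n_r\equiv1\pmod m$.
\end{proof}

\section{Proof of Theorem 3}\label{s4}

In this section $p$ is an odd prime. The kernel of the action on the orbit of length $p$ may now have two orbits on the other one. To handle this we need two lemmas on simple groups.

\subsection{Some properties of cosets in almost simple groups}

Let $T$ be a non-abelian simple group and let $y\in\Aut(T)$ be a $p$-element whose image lies in the derived group $\Out(T)'$. By the structure of $\Out(T)$ (see \cite[Theorem 2.5.12]{GLS}), one of the following holds:
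\begin{enumerate}
\item[(a)] $y\in T$;
\item[(b)] $y\in\Inndiag(T)\setminus T$, and either $T=\PSL_d^{\pm}(q)$ with $p\mid\gcd(d,q\mp1)$, or $T=E_6^{\pm}(q)$ with $p=3$;
\item[(c)] $T=\POm_8^+(q)$, $p=3$, and $yT$ contains a triality $\tau$ with $C_T(\tau)=G_2(q)$.
\end{enumerate}
The centralizer in $\Inndiag(T)$ of a semisimple element contains a maximal torus, and therefore meets every coset of $T$ in $\Inndiag(T)$.

We use the following consequences of two classification theorems.

\begin{itemize}
\item (Liebeck, Praeger and Saxl \cite[Corollary 5]{LPS}.) Let $T$ be as in (b). If the order of a proper subgroup $H$ is divisible by every prime divisor of $|T|$, then $(T,H)$ is $(\PSU_3(5),A_7)$ or $(\PSU_6(2),M_{22})$. In both cases there are three classes of such subgroups, and $y$ permutes them cyclically \cite{At}.

\item (Kleidman \cite{Kl}.) In case (c), let $M$ be a maximal subgroup of $T\langle\tau\rangle$ not containing $T$. If $|M|$ is divisible by every prime divisor of $|G_2(q)|$, then $M$ is conjugate in $T\langle\tau\rangle$ to $G_2(q)\times\langle\tau\rangle$.
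\end{itemize}

\begin{lem}\label{lsup}
Let $T$ and $y$ be as above and set $X=T\langle y\rangle$. Let $M<X$ satisfy $MT=X$, and let $\alpha\in\Aut(T)$ normalize $X$. Then some element of $yT$ lies in no $X$-conjugate of $M$ or of $\alpha M\alpha^{-1}$.
\end{lem}

\begin{proof}
Assume the contrary. Case (a) is excluded by Saxl's theorem, or by Theorem \ref{tAE}.

Consider case (b). Every prime $r\ne p$ dividing $|T|$ divides the order of some $g_r\in yT$. This follows from the remark on semisimple elements, unless $r$ is the characteristic. In that case it holds because the long root elements form a single class in $T$. So all these primes divide $|M\cap T|$.

If $p$ also divides $|M\cap T|$, put $H=M\cap T$. If not, a Sylow $p$-subgroup of $M$ is generated by some $z\in yT$. Then the $p$-part of each $g_r$ generates an $\Aut(T)$-conjugate of $\langle z\rangle$, so $r$ divides $|C_T(z)|$. Since $p$ divides $|T|$, it divides $|C_T(z)|$ too, and we put $H=C_T(z)$. In both cases $H$ is a proper subgroup whose order has the same prime divisors as $|T|$, and whose class is fixed by $y$. This contradicts the first result above.

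In case (c) we may enlarge $M$ to a maximal subgroup of $X$. The coset $yT$ contains $\tau G_2(q)$, so every prime divisor of $|G_2(q)|$ divides $|M|$. Hence $M$ and $\alpha M\alpha^{-1}$ are both conjugate to $G_2(q)\times\langle\tau\rangle$, and $yT$ is exceptional on $X/M$. But
\[
|X:M|=q^6(q^4-1)^2/\gcd(2,q-1)^2
\]
is divisible by $3$, contrary to Corollary \ref{cdeg}.
\end{proof}

\begin{lem}\label{lpow}
Let $T$ and $y$ be as above, with $p$ dividing $|T|$. Let $T\le X\le\Aut(T)$, where $X/T$ is a cyclic $p$-group, and let $u>1$ be a power of $p$. Then some $z\in yT$ is not $\Aut(T)$-conjugate to any $h^u$ with $X=T\langle h\rangle$.
\end{lem}

\begin{proof}
We may assume that $y$ itself is conjugate to some such $h^u$. This excludes (c), since a triality is not a cube in $\Out(T)$. If $X=T$, then $y\in T$, and we take for $z$ a $p$-element of $T$ of maximal order.

Suppose that $X\ne T$, so that $T$ is of Lie type, in characteristic $\ell$ say. It is enough to find a $p'$-element $s\in T$ that commutes with an element of $yT$, but has no $\Aut(T)$-conjugate commuting with any of the elements $h$. Indeed we then take $z=sy'$, where $y'\in yT$ is a $p$-element centralizing $s$.

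Assume first that $X\le\Inndiag(T)$. Let $p^i$ be the order of $yT$; it is smaller than $|X:T|$. If $T=E_6^\pm(q)$, then $y\in T$ and we take $s$ regular unipotent; its centralizer in $\Inndiag(T)$ lies in $T$. If $T=\PSL_d^\pm(q)$, let $p^c$ be the $p$-part of $\gcd(d,q\mp1)$. Take $s$ unipotent with all Jordan blocks of size $p^{c-i}$. The determinants of the elements of its centralizer in $\GL_d^\pm(q)$ are the $p^{c-i}$-th powers in the cyclic group of order $q\mp1$. So the image of this centralizer in $\Inndiag(T)/T$ has a Sylow $p$-subgroup of order exactly $p^i$, as required.

Assume now that $X\not\le\Inndiag(T)$, and let $\mathbf G$ be the adjoint algebraic group attached to $T$. Since $p$ is odd, $X$ is generated modulo $\Inndiag(T)$ by the restriction of a Steinberg endomorphism $\sigma$ such that $\Inndiag(T)\le\mathbf G^{\sigma^j}$, where $j>1$ is a power of $p$. By Lang's theorem any $g\in\Inndiag(T)$ can be written as $b^{-1}\sigma(b)$. Then
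\[
g\,\sigma(g)\cdots\sigma^{j-1}(g)=b^{-1}\sigma^j(b)
\]
is conjugate to $\sigma^j(b)b^{-1}\in\mathbf G^\sigma$. This is the usual Shintani descent. It shows that the elements of the coset $\Inndiag(T)\sigma$ have order dividing $j|\mathbf G^\sigma|$. So we can take $s$ of order $r$, for any prime $r\ne p$ that divides $|T|$ but not $|\mathbf G^\sigma|$.

Such a prime exists. If $T=\POm_8^+(q)$ and $\mathbf G^\sigma={}^3D_4(q)$, take a primitive prime divisor of $q^4-1$. In the other cases write the order formula of $T$ as a polynomial in $\ell$, and let $E$ be the largest index of a cyclotomic factor. Then $p$ divides $E$, and all cyclotomic factors in the formula for $|\mathbf G^\sigma|$ have index less than $E$. Take a primitive prime divisor of $\ell^E-1$. By Zsigmondy's theorem there is one unless $T=\PSL_2(8)$, and there $r=7$ works.
\end{proof}

\subsection{Cosets acting on two orbits}

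The following proposition is the main step. Its hypothesis involves only the metacyclic group $\langle x,w\rangle$ supplied by Lemma \ref{leig}, so we can keep $x$ and $w$ fixed while we shrink $N$.

\begin{pro}\label{ptwo}
Let $G$ act on $\Delta_1\sqcup\Delta_2$, and let $N$ be a normal subgroup with orbits $\Delta_1$ and $\Delta_2$. Let $x$ be a $p$-element, and let $w$ interchange $\Delta_1$ and $\Delta_2$, with $wxw^{-1}=x^t$ and $t\not\equiv0,1\pmod p$. If every element of $xN$ has a fixed point, then $|\Delta_1|\in\E_p$.
\end{pro}

\begin{proof}
Take a counterexample with $|N|$ minimal. We may replace $G$ by the external semidirect product $N\rtimes\langle x,w\rangle$. Set $\Gamma=N\langle x\rangle$. Since $p$ is odd, $\Gamma$ stabilizes both orbits. We first prove the following.

\medskip\noindent $(*)$ \emph{If $\Gamma$ acts on a set $Z$ with $|Z|>1$, and $N$ is transitive on $Z$, then $xN$ contains a derangement on $Z$.}
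\medskip

Otherwise $xN$ is exceptional on $Z$. We identify $Z$ with $N/L_0$, where $L_0$ is the stabilizer of the point fixed by $x$. As $w$ normalizes $\langle x\rangle$, the coset $xN$ is exceptional on every $N/w^iL_0w^{-i}$. Put $L=\bigcap_iw^iL_0w^{-i}$. This is a proper subgroup of $N$ normalized by $x$ and $w$. Since $N/L$ embeds in the product of the sets just considered, $xN$ is exceptional on $N/L$.

It follows that the elements of $xN$ have on average one fixed point on $\Delta_i\times N/L$. The $N$-orbits on this product correspond to the $L$-orbits on $\Delta_i$. So by Lemma \ref{lav} there is exactly one $x$-stable $L$-orbit $O_i\subseteq\Delta_i$. The element $w$ interchanges $O_1$ and $O_2$, and the elements of $xL$ have all their fixed points in $O_1\cup O_2$. By minimality, $|O_1|\in\E_p$.

Take $\omega\in O_1$ and an element $g\in xL$ fixing $\omega$. The coset $gN_\omega$ is exceptional on the subset $N_\omega/L_\omega$ of $N/L$. By Corollary \ref{cdeg}, both $|N:L|$ and $|N_\omega:L_\omega|$ belong to $\E_p$. From
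\[
|\Delta_1|\,|N_\omega:L_\omega|=|N:L|\,|O_1|
\]
we get $|\Delta_1|\in\E_p$, a contradiction. This proves $(*)$.

Let $N/N_0$ be a chief factor of $G$. By minimality, $N_0$ is intransitive on both $\Delta_i$. We now pass to the action of $G/N_0$ on the $N_0$-orbits, keeping the same notation. Thus $N$ is a minimal normal subgroup, $|\Delta_i|>1$, property $(*)$ holds, and every element of $xN$ has a fixed point. We show that this is impossible.

If $p$ does not divide $|N|$, the $p$-part of any element of $xN$ is conjugate to $x$. So every such element has a fixed point on $N/C_N(x)$, and $(*)$ shows that $x$ centralizes $N$. As $x$ has a fixed point in each $\Delta_i$, it acts trivially. Then $N$ contradicts Theorem \ref{tAE}. Hence $p$ divides $|N|$.

If $N$ is abelian, the elements $v\in N$ such that $xv$ has a fixed point in $\Delta_i$ form a coset of $[N,x]N_{\omega_i}$, where $\omega_i\in\Delta_i$. By $(*)$ this subgroup is proper. Two cosets of proper subgroups cannot cover a $p$-group with $p$ odd.

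Therefore $N=T_1\times\cdots\times T_l$, where the $T_j$ are non-abelian simple groups permuted transitively by $\langle x,w\rangle$. The orbits of $x$ on the factors all have the same length $c$. Let $N_1,\dots,N_s$ be the products of the factors in these orbits. For $g\in xN$, let $\nu_j(g)$ be the automorphism of $T_j$ induced by $g^c$. If $T_j\le N_b$, then $\nu_j(xv)$ depends only on the component of $v$ in $N_b$, and it takes every value in $\nu_j(x)T_j$. Fix $\omega\in\Delta_1$ and put $H=N_\omega$.

\medskip
{\bf The case when $s>1$.} Suppose first that $H$ does not project onto some $N_b$. Let $Z$ be the set of orbits on $\Delta_1$ of the product of the other factors. Then $|Z|>1$. By $(*)$ we can choose the component of $v$ in $N_b$ so that $xv$ is a derangement on $Z$, and hence on $\Delta_1$. In the same way we can choose its component in $wN_bw^{-1}\ne N_b$ so that $xv$ is a derangement on $\Delta_2$. This is a contradiction.

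So $H$ projects onto every $N_b$. Being a proper subdirect product of the $T_j$, it projects onto a diagonal subgroup of some $T_j\times T_{j'}$, and these two factors lie in different $x$-orbits. If $g\in xN$ has a fixed point in $\Delta_1$, then $g^c$ normalizes a conjugate of this diagonal. So the $T_j$-class of $\nu_j(g)$ and the $T_{j'}$-class of $\nu_{j'}(g)$ determine each other. Having a fixed point in $\Delta_2$ imposes a second condition of this kind.

Each coset $\nu_j(x)T_j$ contains at least three $T_j$-classes. Indeed, the reciprocals of the centralizer orders add up to $1$, and the centralizer of the $p$-element $\nu_j(x)$ has order at least $p\ge3$. Choose the components of $v$ in $N_1,\dots,N_s$ in turn, avoiding at most two classes at each step. We obtain an element $xv$ that violates both conditions, again a contradiction.

\medskip
{\bf The case when $s=1$.} Multiplying $w$ by a power of $x$, we may assume that it normalizes $T=T_1$. Let $\alpha$ be the automorphism it induces, and put $y=\nu_1(x)$. Then $\alpha y\alpha^{-1}=y^t$, so the image of $y$ lies in $\Out(T)'$. For every $g\in xN$, either $g$ or $w^{-1}gw$ has a fixed point in $\Delta_1$.

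Suppose that $H$ does not project onto $T$. Let $M$ be the image in $X=T\langle y\rangle$ of the stabilizer of $\omega$ in $N\langle x^c\rangle$. Then $MT=X$. Moreover $M\ne X$, because the derived group of $M$ lies in the projection of $H$. For each $g\in xN$, one of $\nu_1(g)$ and $\alpha^{-1}\nu_1(g)\alpha$ lies in a conjugate of $M$. This contradicts Lemma \ref{lsup}.

So $H$ projects onto $T$, and hence onto every factor. By Scott's lemma it is a direct product of diagonal subgroups. Their supports are permuted transitively by $x$, and so they have a common size $u>1$, which is a power of $p$. Let $D$ be the diagonal involving $T$, identified with $T$ by projection. The stabilizer of $\omega$ in $N\langle x^{c/u}\rangle$ normalizes $D$. It induces on $D$ a group $X\ge T$ such that $X/T$ is a cyclic $p$-group.

If $g\in\Gamma_\omega$ generates $\Gamma/N$, then $g^{c/u}$ induces an automorphism $h$ with $X=T\langle h\rangle$, and $g^c$ induces $h^u$ on $T$. Consequently every element of $yT$ is $\Aut(T)$-conjugate to such an $h^u$. This contradicts Lemma \ref{lpow}.
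\end{proof}

\subsection{End of the proof}

\begin{thmB}
Let $p$ be an odd prime and suppose that $\gcd(n,p-1)\le2$. If $p=11$, suppose also that $n$ is not of the form $12j^5$. Then $(p,n)$ is a covering pair if and only if $n\in\E_p\cup2\E_p$, or $p=5$ and $n=6k$ for a square $k\in\E_5$.
\end{thmB}

\begin{proof}
Sufficiency is Corollary \ref{ccon}. Let $G$ have orbits $A$ and $B$, of lengths $p$ and $n$, and no derangement. Let $N$ be the kernel of the action on $A$, and put $H=G/N$. Suppose that $N$ has $n_0$ orbits on $B$, each of length $k$. Let $K\le H$ be the stabilizer of one of them. Every derangement of $H$ on $A$ has a conjugate in $K$. In particular $K$ contains a subgroup $C$ of order $p$.

If $n_0=1$, a generator of $C$ is an exceptional coset on $B$, and $n\in\E_p$ by Corollary \ref{cdeg}. So assume that $n_0>1$.

Suppose that $H$ is soluble, so that $H\le\AGL_1(p)$. Then $n_0$ divides both $p-1$ and $n$, so $n_0=2$. The elements $x$ and $w$ of Lemma \ref{leig} satisfy the hypotheses of Proposition \ref{ptwo}. Hence $n=2k$ with $k\in\E_p$.

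Suppose that $H$ is not soluble. By Burnside's theorem its socle $T$ is simple and $2$-transitive, and so it appears in the list of Section \ref{s3}. Every coset of $T$ has an element fixing two points of $A$, and therefore contains a derangement by Lemma \ref{lav}. So $KT/T$ meets every conjugacy class of $H/T$, which forces $KT=H$. Thus $K_0=K\cap T$ is a proper transitive subgroup of $T$, of index $n_0$.

If $K_0$ has an orbit of length $pb$ on ordered pairs of distinct points, then $p(p-1)$ divides $pbn_0$. Hence $(p-1)/2$ divides $|K_0|$. We go through the possibilities for $T$.

\begin{itemize}
\item If $T=A_p$ with $p\ge7$, then $K_0$ contains an element of cycle type $(2,2,p-4)$. One of its powers is a double transposition, and for $p=7$ another is a $3$-cycle. Jordan's theorems give $K_0=T$, which is excluded.

\item If $T=\PSL_d(q)$, which includes $A_5=\PSL_2(4)$, then $d$ is prime and $C$ is the image of a Singer cycle. By Kantor's theorem \cite{Ka}, a subgroup of $\GL_d(q)$ containing a Singer cycle has a normal subgroup $\GL_{d/e}(q^e)$ for some $e\mid d$. So $K_0\le N_T(C)=p{:}d$, and $p-1=q+\cdots+q^{d-1}$ divides $2d$. This leaves $T=A_5$ with $K_0=5{:}2$, and $T=\PSL_3(2)$ with $K_0=7{:}3$.

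\item If $T=\PSL_2(11)$, then $K_0=11{:}5$. If $T=M_{11}$, which has derangements of order $6$, then $K_0=\PSL_2(11)$.

\item The group $M_{23}$ is excluded, since it has derangements of order $14$, while its proper transitive subgroups lie in $23{:}11$.
\end{itemize}

In all the remaining cases $p\in\{5,7,11\}$ and $n_0=p+1$. So $C$ stabilizes exactly one $N$-orbit $\Delta$, and its generators are exceptional cosets on $\Delta$. This orbit is stabilized by $N_T(C)$, which has order $pe$ with $e=2,3,5$ respectively. Corollary \ref{cdeg}, applied to the preimage of $N_T(C)$, shows that $k\in\E_p$ and that $k$ is an $e$-th power.

For $p=5$ this is the second family in the statement. For $p=7$ we get $n=8k\in\E_7$. For $p=11$ we get $n=12j^5$, which we have excluded.
\end{proof}

\section{Counterexamples beyond the coprimality hypotheses}\label{s5}

In Theorem \ref{tA} it is not enough to assume that $n$ is prime to $m-1$. By Corollary \ref{c3}, the pair $(8,3)$ is covering, although $3$ is prime to $7$ and $3\notin\E_8$.

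Theorem \ref{tB} might suggest that, apart from a few primes, the covering pairs $(p,n)$ are those with $n=dk$, $d\mid p-1$ and $k\in\E_p$. This is false, because of the following correspondence.

\begin{pro}\label{pKr}
Let $p>n>1$, with $p$ prime. Then $(p,n)$ is a covering pair if and only if some transitive group $J$ of degree $n$ has a normal subgroup $U$ without derangements such that $J/U$ is cyclic of order dividing $p-1$.
\end{pro}

\begin{proof}
Given $J$ and $U$, let $J$ act on $\F_p$ through an embedding of $J/U$ in $\F_p^*$. Then $\F_p\rtimes J$ acts on $p+n$ points. The elements lying above $U$ fix one of the $n$ points, and the others fix a point of $\F_p$.

Conversely, let $G$ have orbits $A$ and $B$, of lengths $p$ and $n$, and no derangement. The kernel $N$ of the action on $B$ contains all $p$-elements, so it is transitive on $A$. If $g$ is a derangement on $B$, then $gN$ is exceptional on $A$. Hence $N$ is not $2$-transitive, and by Burnside's theorem $G$ acts on $A$ through $\AGL_1(p)$. If $g$ acts on $A$ as a translation, then $gN$ contains an element acting trivially on $A$, and so $g$ has a fixed point in $B$. Take $J=G/N$, and let $U$ be the image of the group of these elements $g$.
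\end{proof}

For example, let $J=A_4\times C_2$ act on $6\times2$ points, where $A_4$ acts on the $2$-subsets of four letters, and let $U$ be the Klein four-group in $A_4$. We find that $(p,12)$ is a covering pair for every prime $p>12$ with $p\equiv7\pmod{12}$, although $12$ is not of the form $dk$ above.

The groups in Proposition \ref{pKr} are those that describe Kronecker equivalence with cyclic extensions of number fields (see \cite{Je}). A solution of the Problem for all pairs would therefore have to determine their possible degrees.

\section{Appendix}

We explain the arithmetic meaning of Corollary \ref{c3}; the dictionary is the usual one, as in \cite{EH}. Let $F$ be a number field, and let $f_1,f_2\in F[X]$ be irreducible. By Hensel's lemma and the Chebotarev density theorem, $f_1f_2$ has a root in $F_v$ for all but finitely many places $v$ if and only if every element of its Galois group fixes a root. The groups constructed in Corollary \ref{ccon} for $p=3$ are soluble, so they are Galois groups over $F$ by Shafarevich's theorem. We obtain the following.

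\begin{cor}
Let $F$ be a number field and let $n\ge2$. The following are equivalent.
\begin{enumerate}
\item There are irreducible polynomials $f_1,f_2\in F[X]$, of degrees $3$ and $n$, whose product has a root in all but finitely many completions of $F$.
\item Every odd prime power exactly dividing $n$ is congruent to $1$ modulo $3$.
\end{enumerate}
\end{cor}

\end{document}
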